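\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Gk}{\mathfrak G}
\newcommand{\Lk}{\mathfrak L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\len}[1]{\lVert #1\rVert}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Rational cross-sections, thin words \\ and Grigorchuk's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bodart's theorem that the finitely presented HNN
extension of the first Grigorchuk group has no rational cross-section. A pumping
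argument bounds how often a normal form can visit each level of the extension.
Summing a geometric series then bounds the word length of almost all sections of
the element it represents, which is incompatible with the branch property.
\end{abstract}

A rational cross-section of a group is a regular language containing exactly one
word for each group element. Such normal forms were studied by Gilman
\cite{Gil87}, and they exist in many groups, for instance in all automatic groups
\cite{Eps92}. There are two classical obstructions. A group has no rational
cross-section if it is
\begin{itemize}[leftmargin=7mm]
    \item an infinite torsion group \cite{Gil87,GH90}, or
    \item recursively presented with unsolvable word problem (see \cite{OKK98}).
\end{itemize}
Otto, Katsura and Kobayashi \cite{OKK98} asked whether a finitely presented group
with solvable word problem can fail to have one. Bodart showed that it can, using
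a group constructed by Grigorchuk \cite{Gri98}.

\begin{mainthm}[{\cite[\S7]{Bod22}}; Theorem \ref{thm:main} below]
There is no rational cross-section for the group
\[ \Lk = \left\la a,b,c,d,t \;\middle|\;
\begin{array}{c}
a^2=b^2=c^2=d^2=bcd=(ad)^4=(adacac)^4=e \\
t^{-1}at=aca,\;\; t^{-1}bt=d,\;\; t^{-1}ct=b,\;\; t^{-1}dt=c
\end{array}\right\ra. \]
\end{mainthm}

As observed in \cite{Bod22}, it follows that $\Lk$ is not autostackable and has
no left-regular complete rewriting system.

The only earlier proof we know is the original one. It first cuts normal forms
into boundedly many pieces which are monotone with respect to a map $\Lk\to\ZZ$,
using the strongly connected components of an automaton and two loop-erasure
arguments. It then constructs an action of $\Lk$ on the $3$-regular tree (see also
\cite{GS23}). Finally it counts sections modulo level stabilizers, with separate
estimates for peaks, slopes and valleys, and compares the result with the orders
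of the congruence quotients of the first Grigorchuk group $\Gk$.

Our proof needs no monotone decomposition, no action of $\Lk$ and no congruence
quotients. It goes as follows.
\begin{itemize}[leftmargin=7mm]
    \item If an automaton with $C$ states accepts a cross-section, then each
    accepted word visits each integer at most $C$ times under the map
    $\Lk\to\ZZ$ (Lemma \ref{lem:thin}).
    \item If such a word represents $g\in\Gk$, then on each level of the binary
    tree at most $C$ sections of $g$ are longer than $7C+1$
    (Proposition \ref{prop:short}).
    \item Some elements of $\Gk$ have long sections at every vertex of a given
    level (Lemma \ref{lem:branch}).
\end{itemize}
The second step is the heart of the matter. Conjugation by $t$ roughly doubles
word length in $\Gk$, while taking a section roughly halves it. These two rates
cancel, so a single geometric series handles peaks of any height together with
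the slopes.

Several ideas come from \cite{Bod22}: using torsion to constrain the projection of
a normal form to $\ZZ$, merging the letters of each valley into one factor, and
examining the sections of the factors. Pumping against torsion goes back to
\cite{Gil87,GH90}, and counting visits to an integer is in the spirit of crossing
sequences \cite{Hen65}. Lemmas \ref{lem:length} and \ref{lem:branch} are standard
properties of $\Gk$, which we prove for completeness. The only results on $\Gk$
and $\Lk$ that we quote are (F1) and (F2) below.

\section{Background}

\subsection{Rational cross-sections}

Let $G$ be a group and $\Ac$ a finite set generating it as a monoid. We write
$\bar w\in G$ for the value of a word $w\in\Ac^*$. A language $\Lc\subseteq\Ac^*$
is \textbf{regular} if it is the set of words accepted by a finite automaton. It
is a \textbf{rational cross-section} for $G$ if it is regular and
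$w\mapsto\bar w$ is a bijection $\Lc\to G$.

The choice of $\Ac$ does not matter \cite{Gil87}. Indeed, replace each letter by
a fixed word with the same value over another generating set. The image of $\Lc$
is regular, and it still contains exactly one word for each element.

\subsection{The groups $\Gk$ and $\Lk$}

Automorphisms of the rooted binary tree $\{0,1\}^*$ act on the left. The
\textbf{section} $g|_v$ of $g$ at a vertex $v$ is defined by
$g(vu)=g(v)\,g|_v(u)$. We have $g|_{vu}=(g|_v)|_u$ and the chain rule
\[ (gh)|_v=g|_{h(v)}\,h|_v. \]
If $g$ fixes the vertices $0$ and $1$, we write $g=(g|_0,g|_1)$.

The \textbf{first Grigorchuk group} is $\Gk=\la a,b,c,d\ra$, where $a$ exchanges
$0$ and $1$ with trivial sections, and
\[ b=(a,c),\qquad c=(a,d),\qquad d=(e,b). \]
We write $\len g$ for word length in $\Gk$ with respect to $\{a,b,c,d\}$. One
checks from the definition that $a^2=(ad)^4=e$ and that $\{e,b,c,d\}$ is a Klein
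four-group. In particular $D=\la a,d\ra$ is a finite dihedral group, and its
elements have length at most $4$. We quote two facts.
\begin{enumerate}[leftmargin=12mm, label=(F\arabic*)]
    \item $\Gk$ is an infinite torsion group \cite{Gri80}.
    \item The substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$,
    $d\mapsto c$ defines an injective endomorphism $\phi$ of $\Gk$, and $\Lk$ is
    the corresponding ascending HNN extension \cite{Lys85,Gri98}. Thus
    $\Gk\le\Lk$, and $t^{-1}gt=\phi(g)$ for all $g\in\Gk$.
\end{enumerate}
Since $\phi(a)=(d,a)$, $\phi(b)=(e,b)$, $\phi(c)=(a,c)$ and $\phi(d)=(a,d)$, there
is a homomorphism $\psi\colon\Gk\to D$ such that
\begin{equation}\label{eq:phi}
    \phi(g)=(\psi(g),g)\qquad\text{for all }g\in\Gk.
\end{equation}

For $\Lk$ we use the alphabet $\Ac=\{a,b,c,d,t,t^{-1}\}$. Let
$\pi\colon\Lk\to\ZZ$ be the homomorphism with $\pi(\Gk)=0$ and $\pi(t^{-1})=1$,
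and call $\pi(\bar w)$ the \textbf{depth} of the word $w$.

Suppose that $w$ has depth $0$. List its letters from $\{a,b,c,d\}$ in order as
$s_1,\ldots,s_\ell$, and let $j_i$ be the depth of the prefix preceding $s_i$.
Then $\bar w=\prod_i t^{-j_i}s_it^{j_i}$. Choosing $J\ge0$ so that $J+j_i\ge0$ for
all $i$, we get
\begin{equation}\label{eq:product}
    t^{-J}\,\bar w\,t^{J}=\phi^{J+j_1}(s_1)\,\phi^{J+j_2}(s_2)\cdots
    \phi^{J+j_\ell}(s_\ell)\;\in\Gk.
\end{equation}
So every element of $\ker\pi$ is conjugate into $\Gk$, and $\ker\pi$ is torsion by
(F1).

\section{Torsion-by-$\ZZ$ groups and thin words}

In this section $G$ is any finitely generated group with a homomorphism
$\pi\colon G\to\ZZ$.

\begin{defi}
A word is \textbf{$C$-thin} if, for every $j\in\ZZ$, at most $C$ of its prefixes
$u$ satisfy $\pi(\bar u)=j$.
\end{defi}

\begin{lemma}\label{lem:thin}
Suppose that $\ker\pi$ is torsion. If a rational cross-section $\Lc$ for $G$ is
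accepted by an automaton with $C$ states, then every word of $\Lc$ is $C$-thin.
\end{lemma}

\begin{proof}
Suppose that $w\in\Lc$ has more than $C$ prefixes with the same value of $\pi$.
Along an accepting path for $w$, two of them end at the same state. Hence $w=uyz$,
where $y$ is non-empty, labels a loop, and satisfies $\pi(\bar y)=0$. Let $p$ be
the order of $\bar y$. The words $uy^{1+pq}z$ for $q\ge0$ are distinct, belong to
$\Lc$, and all represent $\bar w$. This is a contradiction.
\end{proof}

\textbf{Remark.} Although we will not need it, the lemma also shortens the proof
in \cite[\S6]{Bod22} that Houghton's group $H_2$ has no rational cross-section.
This group is generated by the transposition $(0\;1)$ and the shift
$x\mapsto x+1$ of $\ZZ$. The shift exponent $\pi$ has torsion kernel, consisting of
the finitely supported permutations. A $C$-thin word with $\pi=0$ represents a
product of transpositions $(j\;\,j{+}1)$ in which $(0\;1)$ occurs at most $C$
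times. Such a product sends at most $C$ non-positive integers to positive ones, so
it differs from $(0\;1)(-1\;2)\cdots(-C\;\,C{+}1)$.

\section{Thin words in the extension $\Lk$}

\subsection{Lengths of sections in $\Gk$}

\begin{lemma}\label{lem:length}
Let $n\ge0$, $v\in\{0,1\}^n$ and $g\in\Gk$.
\begin{enumerate}[leftmargin=8mm, label={\upshape(\alph*)}]
    \item $\len{\phi^n(s)}<2^{n+1}$ for each $s\in\{a,b,c,d\}$.
    \item $\len{g|_v}\le 2^{-n}\len g+1$.
    \item $\phi^n(g)|_{1^n}=g$, and $\len{\phi^n(g)|_v}\le4$ if $v\ne1^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest word for $g$ alternates between $a$ and letters from $\{b,c,d\}$, so it
has at most $(\len g+1)/2$ letters of each of these two kinds.

(a) Applying $\phi$ adds two letters for each $a$ and none otherwise. Hence
$\len{\phi(g)}+1\le2(\len g+1)$, and we iterate.

(b) In the chain rule for $g|_0$ or $g|_1$, each $a$ contributes nothing and each
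other letter contributes at most one letter. Hence
$\len{g|_x}-1\le(\len g-1)/2$ for $x\in\{0,1\}$. Iterating gives
$\len{g|_v}-1\le2^{-n}(\len g-1)$.

(c) The first claim follows from \eqref{eq:phi}. If $v=1^i0u$, then \eqref{eq:phi}
gives $\phi^n(g)|_{1^i0}=\phi^{n-i}(g)|_0\in D$, which has length at most $4$. By
the last inequality in the proof of (b), so does its section at $u$.
\end{proof}

Next we recall the branch property, in the form we need (see
\cite[Chapter VIII]{Har00}).

\begin{lemma}\label{lem:branch}
For all $m,R\ge0$, there exists $g\in\Gk$ such that $\len{g|_v}>R$ for every
$v\in\{0,1\}^m$.
\end{lemma}

\begin{proof}
Let $K$ be the normal closure of $(ab)^2$ in $\Gk$. Modulo $K$, the involution $b$
is central. As $\Gk$ is generated by $b$ and the finite group $D$, the quotient
$\Gk/K$ is finite, so $K$ is infinite by (F1). Using $c=bd$, we compute
\[ \phi\big((ab)^2\big)=(acad)^2\equiv b^2(ad)^4=e \pmod K
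   \qquad\text{and}\qquad \psi\big((ab)^2\big)=d^2=e. \]
Thus $\phi(K)\subseteq K$ and $\psi(K)=\{e\}$. For every $k\in K$ we get
$(e,k)=\phi(k)\in K$, and therefore $(k,k)=a\phi(k)a\cdot\phi(k)\in K$.

Start from some $k\in K$ with $\len k>R$ and apply this doubling $m$ times. The
result has section $k$ at every vertex of level $m$.
\end{proof}

\subsection{$\Lk$ has no rational cross-section}

Informally, the letters of a thin word that lie above depth $m$ have bounded total
effect on each section at level $m$. The remaining letters form boundedly many
valleys, and each valley has a large effect at one vertex at most.

\begin{prop}\label{prop:short}
Suppose that $g\in\Gk$ is represented by a $C$-thin word over $\Ac$, and let
$m\ge1$. Then $\len{g|_v}\le7C+1$ for all but at most $C$ vertices
$v\in\{0,1\}^m$.
\end{prop}

\begin{proof}
Apply \eqref{eq:product} to this word, and put $f=\phi^J(g)$ and $n=J+m$. By Lemma
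\ref{lem:length}(c) we have $g|_v=f|_{1^Jv}$. So it suffices to show that
$\len{f|_u}\le7C+1$ for all but at most $C$ vertices $u\in\{0,1\}^n$.

Call the factor $\phi^{J+j_i}(s_i)$ in \eqref{eq:product} \emph{deep} if
$j_i\ge m$, and \emph{shallow} otherwise. Deep factors lie in the subgroup
$\phi^n(\Gk)$. Multiplying out each maximal run of consecutive deep factors, we
obtain
\begin{equation}\label{eq:merged}
    f=x_0\,\phi^n(h_1)\,x_1\cdots\phi^n(h_r)\,x_r,
\end{equation}
where $h_i\in\Gk$ and each $x_i$ is a (possibly empty) product of shallow factors.
Thinness gives two bounds.
\begin{itemize}[leftmargin=7mm]
    \item We have $r\le C$. Indeed, the depth of a prefix changes by at most $1$
    with each letter, and it is less than $m$ at the start of the word and at each
    shallow factor. So it takes the value $m$ anew on the way to each of the $r$
    runs.
    \item Each exponent $j\in\{0,\ldots,n-1\}$ occurs in at most $C$ shallow
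    factors $\phi^j(s_i)$. By Lemma \ref{lem:length}(a),
    \[ \sum_{i=0}^r\len{x_i}\;\le\;C\sum_{j=0}^{n-1}2^{j+1}\;\le\;2^{n+1}C. \]
\end{itemize}

Now let $u\in\{0,1\}^n$. By the chain rule, $f|_u$ is a product of level-$n$
sections, one for each of the $2r+1$ factors in \eqref{eq:merged}. The section of
$\phi^n(h_i)$ is taken at the image of $u$ under
$x_i\,\phi^n(h_{i+1})\cdots x_r$. This element permutes $\{0,1\}^n$, so the image
equals $1^n$ for exactly one $u$. Discard that vertex for each $i=1,\ldots,r$,
which removes at most $C$ vertices. For every remaining $u$, Lemma
\ref{lem:length}(b) and (c) give
\[ \len{f|_u}\;\le\;\sum_{i=0}^r\big(2^{-n}\len{x_i}+1\big)+4r
   \;\le\;2C+(C+1)+4C\;=\;7C+1. \qedhere \]
\end{proof}

\begin{thm}\label{thm:main}
The group $\Lk$ has no rational cross-section.
\end{thm}

\begin{proof}
Suppose it has one, which we may take over $\Ac$. Since $\ker\pi$ is torsion, Lemma
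\ref{lem:thin} gives $C\ge1$ such that every element of $\Lk$ is represented by a
$C$-thin word. Choose $m$ with $2^m>C$. By Lemma \ref{lem:branch}, there is
$g\in\Gk$ whose $2^m$ sections at level $m$ all have length greater than $7C+1$.
This contradicts Proposition \ref{prop:short}.
\end{proof}

\textbf{Remark.} The proof of Lemma \ref{lem:thin} only uses that no element has
infinitely many representatives, and the final contradiction takes place in $\Gk$.
So any regular language over $\Ac$ that represents each element of $\Lk$ at most
finitely often must miss some element of $\Gk$.

\end{document}
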